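\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\itparagraph}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\bfparagraph}[1]{\smallskip\noindent\textbf{#1}}

\title{Truthful Exchange and Conversion without Money:\\
From Org Charts to Arrow--Debreu Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider agents who own divisible resources, can convert them through a common technology, and would like to trade, but cannot pay each other in real money. The teams of a company that share computing hardware are one example. Their preferences are private, and Hurwicz's theorem rules out a truthful mechanism that always finds a competitive equilibrium. When budgets are fixed in advance, the Partial Allocation mechanism is truthful and loses only a constant factor. With ownership, an agent's budget is the market value of what she owns, so it depends on the reports of everyone.

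We prove that every such economy with $n$ agents has a truthful-in-expectation mechanism whose outcome is an $O(\log^4 n)$-approximate competitive equilibrium. That is, there is a single price vector at which every agent's expected utility is within this factor of the best she could buy with her endowment. In particular, no coalition can improve all its members by more than this factor by seceding. The result holds for all monotone concave utilities, all endowments and all convex constant-returns technologies. It needs no prior and no large-market assumption, and the factor does not depend on the number of goods. If lying may gain a factor of $1+\e$, the approximation improves to $O(\log n/\e^2)$. The proof has two steps. We first build a fixed-budget market in which the owners' revenues are Lipschitz in Hellinger distance, whatever the utilities. We then use this to let many agents share one market although each of them faces budgets computed without her report.
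\end{abstract}

\section{Introduction}

An organization that shares hardware among its teams must respect what each unit has bought for itself, move resources to where they are useful, and learn what is useful from the teams themselves. Deng, Fikioris, Onyeze, Paes Leme, Sivan and Tiuca~\cite{DFO26} model the first two tasks as a credit market along the org chart, motivated by a system deployed at Google~\cite{SPT26}. They prove that an equilibrium exists and give an algorithm that converges to it. In their model demand is separable across resources, conversions are one-for-one, and the demand functions are part of the input. Incentives are discussed in a closing remark, which concerns the budget and the cap of a single account.

This paper is about the third task. We ask how much of a market's performance can be kept when every team reports whatever serves it best. We allow three features.

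\itparagraph{Feature 1: Ownership.}
Each agent owns a bundle. This covers supply purchased by one team, shares in a department's pool, and supply that may be lent to other departments.

\itparagraph{Feature 2: Conversions.}
Resources can be transformed by any convex constant-returns technology. Rates need not be one-for-one, and a conversion may have several inputs and outputs.

\itparagraph{Feature 3: Private combinatorial demand.}
Each agent has a private concave utility over bundles. It can express substitutes, complements and caps.

\smallskip
Together these describe an Arrow--Debreu economy with constant returns~\cite{AD54}. Its competitive equilibria have the property that makes markets attractive to an organization: no group would do better by leaving with what it owns.

\itparagraph{Why not run the market on the reports?}
Hurwicz~\cite{Hur72} showed that truthfulness, efficiency and individual rationality are incompatible in exchange economies. The gain from manipulating the competitive equilibrium can also be unbounded~\cite{Pol16}. The natural question is therefore quantitative: \emph{how close to a competitive equilibrium can a truthful mechanism stay, in every economy?}

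\itparagraph{From fixed budgets to earned budgets.}
If the budgets are public constants, the Partial Allocation mechanism of Cole, Gkatzelis and Goel~\cite{CGG13} gives a constant factor. It maximizes the budget-weighted Nash welfare and charges each agent her externality by withholding part of her allocation. This is truthful because the weights do not depend on the reports. With ownership they have to, since an agent must be rich when others want what she owns. Her report then changes her own budget, the budgets of those she buys from, the budgets of those they buy from, and so on. Some of these agents compete with her. We show that this dependence can be removed at a polylogarithmic cost.

\subsection{Contributions}

We call a lottery over allocations an \emph{$\alpha$-equilibrium} if, at some common prices, every agent's expected utility is at least $1/\alpha$ of the best utility she can afford with her endowment (Definition~\ref{def:eq}). An overview of the proofs follows the model, in Section~\ref{sec:overview}.

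\bfparagraph{Exact truthfulness in every economy.}
Our main result (Theorem~\ref{thm:main}) is a truthful-in-expectation mechanism that returns an $O(\log^4 n)$-equilibrium at every profile of utilities. Its outcome is therefore in the $O(\log^4 n)$-approximate core. Random dictatorship approximates the core within a factor of $n$, and we know of no earlier truthful mechanism with a sublinear factor at this generality. On an org chart the guarantee protects all units at once, whatever the depth of the chart (Corollary~\ref{cor:org}).

\bfparagraph{A better factor with near truthfulness.}
A simpler mechanism returns an $O(\log n/\e^2)$-equilibrium, and no lie multiplies an agent's expected utility by more than $1+\e$ (Theorem~\ref{thm:near}).

\bfparagraph{The prices must be approximate too.}
One might hope to give each agent a fraction of her utility in an exact equilibrium. No truthful mechanism can guarantee a fraction above $1/n$ (Proposition~\ref{prop:lower}).

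\bfparagraph{Computation.}
The truthful mechanism can be run by solving polynomially many convex programs (Theorem~\ref{thm:compute}). As with Partial Allocation, exact truthfulness presumes exact solutions.

\bfparagraph{Limitations.}
The guarantees are in expectation, resources may be discarded, and the endowments are public. The constants are not optimized, and the one in Theorem~\ref{thm:main} is about $10^9$. The theorem thus establishes a possibility and is not a proposal for deployment. We do not prove a superconstant lower bound, and we leave open whether a constant factor is achievable.

\subsection{Related Work}

Barber\`a and Jackson~\cite{BJ95} show, under auxiliary conditions, that strategyproof exchange is confined to trade in prespecified proportions. Positive results are known for large smooth economies~\cite{CH98}, for one indivisible good per agent~\cite{Rot82}, and with monetary transfers~\cite{BD14}.

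The closest work is~\cite{CGG13}. Lemma~\ref{lem:pa} is their argument, in lottery form and with a supply cost added. Abebe, Cole, Gkatzelis and Hartline~\cite{ACGH20} use Partial Allocation for matching markets. Garg, Tao and V\'egh~\cite{GTV24} relate Nash welfare to approximate equilibria of Fisher markets with concave utilities, and Lemma~\ref{lem:basic}(a) is a bound of that kind. None of these has budgets that are earned by selling endowments.

Searching for welfare weights by a fixed point goes back to Negishi~\cite{Neg60}. Solving a sequence of fixed-budget markets with updated budgets is the approach of~\cite{JMS03} and of the Budget Descent Algorithm of~\cite{DFO26}, which was our starting point. Incomes made of a flat grant and a fraction of the endowment's value appear in~\cite{EMZ21}.

McSherry and Talwar~\cite{MT07} observed that differential privacy gives approximate truthfulness. Nissim, Smorodinsky and Tennenholtz~\cite{NST12} make it exact in settings where lies can be punished. Kannan, Morgenstern, Rogers and Roth~\cite{KMRR15} study private exchange in large markets. We use the standard likelihood-ratio bound for Gaussian noise~\cite{DR14}, but only to hide the budgets and never the allocation. The idea that agents should agree on an estimate that none of them can influence comes from the consensus estimates of Goldberg and Hartline~\cite{GH03}.

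\section{Model of the Economy with Ownership and Conversions}
\label{sec:model}

\bfparagraph{Notation.}
Squares and square roots of vectors are taken coordinatewise, $\|\cdot\|$ is the Euclidean norm, $\log$ is the natural logarithm, and $t_+=\max\{t,0\}$.

\bfparagraph{Instance Description.}
There are $n\ge2$ agents and $m$ divisible goods.
\begin{enumerate}
\item \textbf{Endowments (public).} Agent $i$ owns $\omega_i\in\R^m_+$.
\item \textbf{Technology (public).} The possible net outputs form a closed convex cone $Y\subseteq\R^m$ with $-\R^m_+\subseteq Y$ and $Y\cap\R^m_+=\{0\}$. An allocation $x=(x_1,\dots,x_n)$ of bundles in $\R^m_+$ is \emph{feasible} if $\sum_i x_i-\sum_i\omega_i\in Y$. We drop goods that cannot be obtained, so there is a strictly positive bundle $x^\circ$ with $x^\circ-\sum_i\omega_i\in Y$.
\item \textbf{Utilities (private).} Each $u_i:\R^m_+\to\R_+$ is continuous, concave, nondecreasing and not identically zero, with $u_i(0)=0$. Reports come from the same class, and agents maximize expected utility.
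\end{enumerate}
We often use that $u_i(ty)\ge t\,u_i(y)$ for $t\in[0,1]$. In particular, $u_i$ is positive on strictly positive bundles.

\itparagraph{Example 1: The org chart.}
Take the tree and the conversion graph of~\cite{DFO26}, and create a good $(v,r)$ for each node $v$ and resource $r$. Let $Y$ be generated by disposal, by moving a resource from a node to its child, and by the conversions at each node. Let the supply at $v$ be owned by the teams in its subtree, in proportion to their credits. A team values only the goods at its own node, and a capped demand is the utility $\min\{x_{(v,r)},d\}$. With one resource and no caps, the allocation of~\cite{DFO26} gives each team exactly what it owns, which is a competitive equilibrium here. In general the two concepts differ, since credits there are earmarked by resource. Lending between units is modeled by also letting resources move up the tree.

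\itparagraph{Example 2: Fixed credits are not enough.}
Let agent $i$ own one unit of good $i$, and fix any positive credits. Say that agents $1$ and $2$ have the fewest. Suppose that each of them has a linear utility for the other's good alone, while all other agents have utility $\sqrt{y_1y_2}$ for a bundle $y$. A Fisher market with these credits gives agents $1$ and $2$ at most $2/(n-2)$ units each. By swapping they would get a full unit each.

\subsection{Solution Concept}

A \emph{price vector} is a $p\in\R^m$ with $p\cdot y\le0$ for all $y\in Y$. This says that no conversion is profitable, and it implies $p\ge0$. Let
\[
U_i(p,I)=\sup\{u_i(y): y\ge0,\ p\cdot y\le I\}.
\]

\begin{definition}[$\alpha$-equilibrium]\label{def:eq}
A random feasible allocation $X$ is an \emph{$\alpha$-equilibrium} if there is a deterministic price vector $p$ such that $\alpha\cdot\E\,u_i(X_i)\ge U_i(p,\,p\cdot\omega_i)$ for every agent $i$.
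\end{definition}

A competitive equilibrium is a $1$-equilibrium. The usual proof that it lies in the core extends to every $\alpha$.

\begin{proposition}[Approximate core]\label{prop:core}
Let $X$ be an $\alpha$-equilibrium. No nonempty set $S$ of agents has bundles $y_i\ge0$ with $\sum_{i\in S}(y_i-\omega_i)\in Y$ and $u_i(y_i)>\alpha\,\E\,u_i(X_i)$ for all $i\in S$.
\end{proposition}
\begin{proof}
Each such bundle has $p\cdot y_i>p\cdot\omega_i$. Summing over $S$ gives a profitable element of $Y$.
\end{proof}

By concavity, a coalition gains nothing more from using lotteries.

A \emph{mechanism} maps reported utilities to a random feasible allocation. It has \emph{incentive ratio} at most $\rho$ if, whatever the others report, no report gives an agent more than $\rho$ times her expected utility from telling the truth. It is \emph{truthful} if this holds with $\rho=1$. Definition~\ref{def:eq} does not require $p$ to be an exact equilibrium price, for the following reason.

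\begin{proposition}\label{prop:lower}
Suppose that, for all endowments, some truthful mechanism always gives each agent at least a $\beta$ fraction of her lowest utility in a competitive equilibrium. Then $\beta\le1/n$.
\end{proposition}
\begin{proof}
Take $n$ goods, $Y=-\R^n_+$, and $\omega_i=(1-\eta)e_i+(\eta/n)\mathbf 1$ for a small $\eta>0$. When all agents have utility $u(y)=\min_g y_g$, some agent $i$ has expected utility at most $1/n$. Change her utility to $u'(y)=\min\{y_i/(1+\eta),\,\min_{g\ne i}y_g\}$, and consider any competitive equilibrium of the new economy.

All incomes are positive, so all utilities $t_j$ are positive. A good with a positive price is sold out, and nobody buys more of it than she needs. The total need for a good $g\ne i$ is $\sum_j t_j<\sum_j t_j+\eta t_i\le1$. Hence only good $i$ has a positive price, and $t_i\ge(1-\eta)/(1+\eta)$. Since $u\ge u'$, agent $i$ would get at least $\beta(1-\eta)/(1+\eta)$ by reporting $u'$ in the original economy. Truthfulness bounds this by $1/n$. Let $\eta\to0$.
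\end{proof}

\subsection{Technical Overview}\label{sec:overview}

\bfparagraph{Elastic Supply.}
In the last proof, a tiny change of demand moved all the value to one owner. We prevent this by releasing only a fraction of each endowment, which grows slowly with its market value. The square roots of the owners' revenues then become $O(\sqrt{\log n})$-Lipschitz in the square roots of the budgets, for all concave utilities (Theorem~\ref{thm:stability}).

\bfparagraph{Virtual Budgets.}
We give each agent one credit plus a small fraction of her revenue. The Lipschitz bound makes this update a contraction. It also shows that an agent's total influence on all budgets is small compared with her own budget. This already gives near truthfulness.

\bfparagraph{Levels and Noise.}
A rich agent can still change a poor agent's budget by a large factor. We therefore use $O(\log n)$ markets, one for each scale of wealth. In each, the budgets are thresholded and carry Gaussian noise at that scale. The noise hides the influence of every agent who is served there. Its effect on revenues is included in the fixed point, so one deterministic price vector works for all agents.

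\bfparagraph{Coupling.}
Each agent should face budgets drawn from a distribution computed without her report. These distributions differ from agent to agent, but the agents must share one market for the outcome to be feasible. At a given level, one common distribution dominates half of each of them, up to a remainder of mass below $1/n$. We sample from the common distribution, admit agents by rejection sampling, and serve the remainders one agent at a time. Every agent then faces exactly her own distribution.

\section{Fixed Budgets}\label{sec:fixed}

Throughout the paper we set
\[
L=\lceil\log_2(2n)\rceil\ge2,\qquad k=3L,\qquad c(z)=\frac{(2z)^k}{k}.
\]
A \emph{budget vector} is a $w\in\R^n_+$ with $\sum_i w_i\le2^k$. The \emph{market} with budgets $w$ is the convex program
\begin{equation}\label{eq:market}
\max_{x\ge0,\ z\ge0}\ \ G(x,z)=\sum_{i} w_i\log u_i(x_i)-\sum_j c(z_j)
\qquad\text{s.t.}\qquad \sum_i x_i-\sum_j z_j\omega_j\in Y.
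\end{equation}
Here and below, a term $w_i\log u_i$ with $w_i=0$ is omitted. This is the Eisenberg--Gale program~\cite{EG59} with a cost for using a fraction $z_j$ of the endowment of agent $j$. The next lemma is standard duality, and we prove it in Appendix~\ref{app:fixed}.

\begin{lemma}\label{lem:prices}
Program~\eqref{eq:market} has an optimum $(x,z)$, and there is a price vector $p$ such that:
\begin{enumerate}
\item[(i)] $p\cdot\sum_i x_i=p\cdot\sum_j z_j\omega_j$;
\item[(ii)] each $x_i$ maximizes $w_i\log u_i(y)-p\cdot y$ over $y\ge0$;
\item[(iii)] each $z_j$ maximizes $t\,p\cdot\omega_j-c(t)$ over $t\ge0$.
\end{enumerate}
For fixed utilities, the triple $(x,z,p)$ can be chosen as a bounded Borel function of $w$.
\end{lemma}

We fix such a choice and call it the \emph{solution} of the market. The \emph{revenue} of owner $j$ is $R_j=z_j\,p\cdot\omega_j$.

\begin{lemma}\label{lem:basic}
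The solution has the following properties.
\begin{enumerate}
\item[(a)] Every agent has $p\cdot x_i\le w_i$. If $w_i>0$, then $u_i(x_i)\ge U_i(p,w_i)/2$ and
\begin{equation}\label{eq:foc}
w_i\Big(\frac{u_i(y)}{u_i(x_i)}-1\Big)\le p\cdot(y-x_i)\qquad\text{for all }y\ge0.
\end{equation}
\item[(b)] $R_j=(2z_j)^k$, $\ \sum_j R_j\le\sum_i w_i$, and $\ p\cdot\omega_j=c'(z_j)\le2(1+R_j)$.
\item[(c)] The allocation $x$ is feasible.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w_i=0$, then (ii) gives $p\cdot x_i=0$. Otherwise $u_i(x_i)>0$. Comparing $x_i$ with $x_i+t(y-x_i)$ for $t\in(0,1)$ and using concavity gives
\[
w_i\log\big(1+t\,(u_i(y)/u_i(x_i)-1)\big)\le t\,p\cdot(y-x_i).
\]
Dividing by $t$ and letting $t\to0$ proves~\eqref{eq:foc}. Taking $y=0$ gives $p\cdot x_i\le w_i$, and any $y$ with $p\cdot y\le w_i$ has $u_i(y)\le2u_i(x_i)$.

Since $c'(0)=0$, condition (iii) gives $p\cdot\omega_j=c'(z_j)=2(2z_j)^{k-1}$. Hence $R_j=(2z_j)^k$ and $p\cdot\omega_j=2R_j^{1-1/k}\le2(1+R_j)$. By (i), $\sum_j R_j=\sum_i p\cdot x_i\le\sum_i w_i\le2^k$. So every $z_j$ is at most $1$, and (c) follows from free disposal.
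\end{proof}

\bfparagraph{Partial Allocation.}
Let $w_i>0$. Let $G_{-i}$ be the objective $G$ without the term $w_i\log u_i(x_i)$, and let $H_i$ be the maximum of $G_{-i}$ under the constraints of~\eqref{eq:market}. The procedure $\mathrm{PA}(w)$ solves the market on the reports. It gives agent $i$ the bundle $x_i$ with probability
\[
f_i=\exp\Big(-\frac{H_i-G_{-i}(x,z)}{w_i}\Big),
\]
and gives her nothing otherwise. Agents with $w_i=0$ get nothing. We write $P_i(w)$ for the expected utility of agent $i$ when she reports truthfully.

\begin{lemma}[following \cite{CGG13}]\label{lem:pa}
For fixed $w$, the procedure $\mathrm{PA}(w)$ is truthful. If $w_i>0$, then $1/e\le f_i\le1$ and $P_i(w)\ge U_i(p,w_i)/(2e)$.
\end{lemma}
\begin{proof}
Clearly $H_i\ge G_{-i}(x,z)$. For any $(x',z')$ satisfying the constraints,
\[
G_{-i}(x',z')\le G_{-i}(x',z')-p\cdot\Big(\sum_{j\ne i}x'_j-\sum_j z'_j\omega_j\Big)\le G_{-i}(x,z)+p\cdot x_i .
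\]
The first step holds because the vector in parentheses lies in $Y$, and the second uses (i)--(iii). Thus $H_i-G_{-i}(x,z)\le w_i$, which gives $1/e\le f_i\le1$. The bound on $P_i$ now follows from Lemma~\ref{lem:basic}(a).

Suppose that some report of agent $i$ leads to $(x',z')$. The logarithm of her expected utility is $(G(x',z')-H_i)/w_i$, where $G$ is evaluated with her true utility. Neither $H_i$ nor the constraints depend on her report, so the truth maximizes this quantity.
\end{proof}

The main result of this section is that revenues move slowly in Hellinger distance. It makes no assumption of substitutability.

\begin{theorem}[Stability]\label{thm:stability}
Consider two markets with budgets $w,w'$ whose utilities agree outside a set $D$ of agents. Let their solutions be $(x,z,p)$ and $(x',z',p')$, with revenues $R$ and $R'$. Let $A=\{i\notin D: w_i,w_i'>0\}$, and put $r_i=u_i(x_i')/u_i(x_i)$ for $i\in A$. Then
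\[
\frac2k\,\big\|\sqrt R-\sqrt{R'}\big\|^2+\sum_{i\in A}\Big(\sqrt{w_ir_i}-\sqrt{w_i'/r_i}\Big)^2
\le\sum_{i\notin D}\Big(\sqrt{w_i}-\sqrt{w_i'}\Big)^2+\sum_{i\in D}(w_i+w_i').
\]
\end{theorem}
\begin{proof}
Let $y=\sum_i x_i-\sum_j z_j\omega_j\in Y$, and define $y'$ in the same way. Since $p\cdot y=p'\cdot y'=0$, we have $(p-p')\cdot(y-y')=-p\cdot y'-p'\cdot y\ge0$. Together with $p\cdot\omega_j=c'(z_j)$, this gives
\begin{equation}\label{eq:mono}
\sum_j(z_j-z_j')\big(c'(z_j)-c'(z_j')\big)\le\sum_i(p-p')\cdot(x_i-x_i').
\end{equation}

We first bound the right side. For $i\in A$, inequality~\eqref{eq:foc} in both markets bounds the $i$-th term by
\[
w_i(1-r_i)+w_i'(1-1/r_i)=\Big(\sqrt{w_i}-\sqrt{w_i'}\Big)^2-\Big(\sqrt{w_ir_i}-\sqrt{w_i'/r_i}\Big)^2 .
\]
For $i\notin A$, the term is at most $p\cdot x_i+p'\cdot x_i'\le w_i+w_i'$. This equals $(\sqrt{w_i}-\sqrt{w_i'})^2$ when one of the two budgets is zero.

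For the left side, put $a=2z_j$ and $a'=2z_j'$, so that the $j$-th term is $(a-a')(a^{k-1}-a'^{\,k-1})$. By the Cauchy--Schwarz inequality,
\[
\Big(\sqrt{R_j}-\sqrt{R_j'}\Big)^2=\Big(\int_{a'}^{a}\frac k2\,t^{k/2-1}\,dt\Big)^2
\le\frac{k^2}{4(k-1)}\,(a-a')(a^{k-1}-a'^{\,k-1}).
\]
Since $k^2/(4(k-1))\le k/2$, substituting both bounds in~\eqref{eq:mono} proves the theorem.
\end{proof}

We write $R(w)$ for the revenue vector. By the theorem, it does not depend on the choice of solution or on the report of any agent with $w_i=0$.

\section{Earned Budgets: Near Truthfulness}\label{sec:near}

We now let budgets depend on revenues. We work with their square roots, which range over the closed set
\[
\mathcal B=\{b\in\R^n: b_j\ge1\text{ for all }j,\ \|b\|^2\le2n\}.
\]
Fix $\e\in(0,1]$. In this section let $\kappa=\e/24$ and $\theta=2\kappa^2/k$, and define
\[
T_j(b)=\sqrt{1+\theta R_j(b^2)}.
\]
By Lemma~\ref{lem:basic}(b), $\|T(b)\|^2\le n+2\theta n$, so $T$ maps $\mathcal B$ to itself. The function $t\mapsto\sqrt{1+t^2}$ is $1$-Lipschitz, so Theorem~\ref{thm:stability} shows that $T$ is $\kappa$-Lipschitz. Hence $T$ has a unique fixed point $b$, and its iterates converge to $b$ geometrically. The mechanism runs $\mathrm{PA}(b^2)$.

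To bound the gain from a lie, we need to know how $P_i$ depends on the budgets. Let $g_i(w)=u_i(x_i)$ be the utility of agent $i$ in the solution of the market with budgets $w$.

\begin{lemma}\label{lem:envelope}
If $w_i>0$, then $\log P_i(w)=\int_0^1\log g_i(tw_i,w_{-i})\,dt$.
\end{lemma}
\begin{proof}
For $s\in(0,w_i]$, let $\Phi(s)$ be the optimal value of the market with budgets $(s,w_{-i})$, and let $g(s)=g_i(s,w_{-i})$. Reusing the optimum for $s$ shows that $\Phi(s')\ge\Phi(s)+(s'-s)\log g(s)$. So $\Phi$ is convex with subgradient $\log g$, and $\Phi(w_i)-\Phi(s)=\int_s^{w_i}\log g$.

For $r=g(s)/g(w_i)$, Theorem~\ref{thm:stability} gives $w_ir+s/r\le w_i+s$, that is, $s/w_i\le r\le1$. Thus $\log g$ is integrable and $s\log g(s)\to0$ as $s\to0$. By Lemma~\ref{lem:pa}, $\Phi(s)-H_i-s\log g(s)\in[-s,0]$, so $\Phi(s)\to H_i$. The claim follows because $\log P_i(w)=(\Phi(w_i)-H_i)/w_i$.
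\end{proof}

\begin{theorem}\label{thm:near}
The mechanism above has incentive ratio at most $1+\e$. On truthful reports it returns an $\alpha$-equilibrium with $\alpha=4e/\theta=O(\log n/\e^2)$.
\end{theorem}
\begin{proof}
Let $p$ be the price vector of the market with budgets $b^2$. Then $p\cdot\omega_i\le2(1+R_i)\le2b_i^2/\theta$. Scaling an affordable bundle by $\theta/2$ shows that $U_i(p,b_i^2)\ge(\theta/2)\,U_i(p,p\cdot\omega_i)$. Lemma~\ref{lem:pa} now gives the approximation.

Suppose that agent $i$ lies and the fixed point becomes $b'$. Put $\delta=\|b-b'\|$. Theorem~\ref{thm:stability} with $D=\{i\}$, together with $b_i'\le b_i+\delta$, gives
\[
\delta^2\le\kappa^2\big(\delta^2+2b_ib_i'\big)\le\kappa^2\big(\delta+\sqrt2\,b_i\big)^2 .
\]
Hence $\delta\le2\kappa b_i$.

By Lemma~\ref{lem:pa}, the lie earns her at most $P_i(b'^2)$. For $t\in(0,1]$, let
\[
r_t=g_i(tb_i'^2,\,b_{-i}'^2)\big/g_i(tb_i^2,\,b_{-i}^2),
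\]
where both markets use her true utility. Theorem~\ref{thm:stability} with $D=\emptyset$ gives $\sqrt t\,\big|b_i\sqrt{r_t}-b_i'/\sqrt{r_t}\big|\le\delta$. If $r_t\ge1$, it follows that $\sqrt{r_t}\le1+(\delta/b_i)(1+t^{-1/2})$. So in all cases $\log r_t\le4\kappa(1+t^{-1/2})$. By Lemma~\ref{lem:envelope},
\[
\log\frac{P_i(b'^2)}{P_i(b^2)}=\int_0^1\log r_t\,dt\le12\kappa=\frac\e2\le\log(1+\e).\qedhere
\]
\end{proof}

\section{Earned Budgets: Exact Truthfulness}\label{sec:exact}

The factor in Theorem~\ref{thm:near} is unbounded as $\e\to0$. In this section we remove the influence of an agent on the budgets she faces altogether. Set
\[
\sigma^2=\frac1{45L},\qquad\tau=\frac1{10^5L^3},\qquad\varphi(t)=\min\{1,(2t-1)_+\}.
\]

\bfparagraph{Levels and Scores.}
For a \emph{level} $\ell\in\{0,\dots,L-1\}$ and a vector of \emph{scores} $Z\in\R^n$, define
\[
w^\ell_j(Z)=4^\ell\,\varphi(Z_j)^2 .
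\]
These sum to at most $n4^L\le2^k$, so they form a budget vector. Given $a\in\mathcal B$, we use the scores $2^{-\ell}a+\sigma\zeta$, where $\zeta$ is a standard Gaussian vector in $\R^n$. We write
\[
W^\ell(a)=w^\ell(2^{-\ell}a+\sigma\zeta)
\]
for the resulting random budgets. An agent with $a_j\ge2^\ell$ has the full budget $4^\ell$ with probability at least $1/2$. A much poorer agent almost always has budget zero, because
\begin{equation}\label{eq:tail}
\Pr[\sigma\zeta_j>1/4]\le2\cdot4^{-L}\qquad\text{for all }j.
\end{equation}
In fact this probability is at most $e^{-45L/32}\le4^{-L}$. The next two lemmas use no property of $\zeta$ other than~\eqref{eq:tail}.

\begin{lemma}\label{lem:money}
For all $a\in\mathcal B$ and all $j$, we have $\sum_\ell\E\,W_j^\ell(a)\le22\,a_j^2$.
\end{lemma}
\begin{proof}
The levels with $2^\ell\le4a_j$ contribute at most $\frac43\cdot16a_j^2$. At any other level, the budget is positive only if $\sigma\zeta_j>1/4$. These levels contribute at most $2\cdot4^{-L}\sum_\ell4^\ell\le\frac23\le\frac23a_j^2$.
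\end{proof}

\bfparagraph{Virtual Budgets.}
Each owner receives one credit and a $\tau$ fraction of her expected revenue over all levels:
\begin{equation}\label{eq:update}
F_j(a)=\Big(1+\tau\sum_\ell\E\,R_j\big(W^\ell(a)\big)\Big)^{1/2}.
\end{equation}
Let $F^{(i)}$ be the same map with the $i$-th coordinate of every $W^\ell(a)$ replaced by zero. In $F^{(i)}$ agent $i$ still sells her endowment, but she does not buy. Hence \emph{$F^{(i)}$ does not depend on her report}.

\begin{lemma}\label{lem:fixed}
The maps $F$ and $F^{(i)}$ send $\mathcal B$ to itself and are $\frac12$-Lipschitz. Their unique fixed points $b$ and $b^{(i)}$ satisfy
\[
\|b-b^{(i)}\|\le\frac{0.0365}{L}\,b^{(i)}_i .
\]
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:basic}(b) and~\ref{lem:money}, $\|F(a)\|^2\le n+22\tau\|a\|^2\le2n$. The number $F_j(a)$ is the $L^2$ norm of the random vector with coordinates $1$ and $\sqrt{\tau R_j(W^\ell(a))}$, for $0\le\ell<L$. The reverse triangle inequality and Theorem~\ref{thm:stability} therefore give
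\[
\|F(a)-F(a')\|^2\le\frac{\tau k}2\sum_\ell\E\,\Big\|\sqrt{W^\ell(a)}-\sqrt{W^\ell(a')}\Big\|^2 .
\]
Each $\sqrt{W^\ell_j(a)}=2^\ell\varphi(2^{-\ell}a_j+\sigma\zeta_j)$ is $2$-Lipschitz in $a_j$. So the right side is at most $6\tau L^2\|a-a'\|^2\le\frac14\|a-a'\|^2$. The same bounds hold for $F^{(i)}$.

The budgets used by $F(a)$ and $F^{(i)}(a)$ differ only in coordinate $i$. The same argument gives
\[
\|F(a)-F^{(i)}(a)\|^2\le\frac{\tau k}2\sum_\ell\E\,W_i^\ell(a)\le33\,\tau L\,a_i^2 .
\]
Applying this at $a=b^{(i)}$, we obtain
\[
\|b-b^{(i)}\|\le\|F(b)-F(b^{(i)})\|+\|F(b^{(i)})-F^{(i)}(b^{(i)})\|\le\tfrac12\|b-b^{(i)}\|+\sqrt{33\tau L}\;b_i^{(i)} .
\]
Finally, $2\sqrt{33\tau L}\le0.0365/L$.
\end{proof}

The \emph{level of agent $i$} is $\ell_i=\lfloor\log_2 b^{(i)}_i\rfloor$. It lies in $\{0,\dots,L-1\}$ because $1\le b^{(i)}_i\le\sqrt{2n}<2^L$. Since $b_i^{(i)}<2\cdot2^{\ell_i}$, Lemma~\ref{lem:fixed} gives, with room to spare,
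\begin{equation}\label{eq:close}
\|b-b^{(i)}\|\le\frac{0.074}{L}\,2^{\ell_i}.
\end{equation}

Let $\gamma^\ell$ be the density of $2^{-\ell}b+\sigma\zeta$, and let $\gamma_i$ be the density of $2^{-\ell_i}b^{(i)}+\sigma\zeta$. Neither $\ell_i$ nor $\gamma_i$ depends on the report of agent $i$. Define the \emph{remainder}
\[
\delta_i=\int\big(\gamma_i/2-\gamma^{\ell_i}\big)_+ .
\]

\begin{lemma}\label{lem:gauss}
For every $i$, we have $\delta_i\le1/n$, and the total variation distance between $\gamma_i$ and $\gamma^{\ell_i}$ is at most $0.18$.
\end{lemma}
\begin{proof}
Let $d=2^{-\ell_i}\|b-b^{(i)}\|/\sigma$. Both claims are trivial if $d=0$, so assume $d>0$. By~\eqref{eq:close}, $d^2\le45\cdot0.074^2/L\le1/(4L)\le1/8$. Under $\gamma_i$, the variable $\log(\gamma_i/\gamma^{\ell_i})$ is Gaussian with mean $d^2/2$ and variance $d^2$. Since $\log2-d^2/2\ge0.63$,
\[
\delta_i\le\Pr_{\gamma_i}\big[\gamma_i>2\gamma^{\ell_i}\big]\le\exp\Big(-\frac{0.63^2}{2d^2}\Big)\le e^{-0.79L}\le2^{-L}\le\frac1n .
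\]
The relative entropy between the two laws is $d^2/2$. Pinsker's inequality bounds their distance by $d/2\le0.18$.
\end{proof}

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Coupled Budgets Mechanism}\label{alg:main}
\KwIn{Endowments, technology and reported utilities}
Compute the fixed points $b,b^{(1)},\dots,b^{(n)}$ and the levels $\ell_1,\dots,\ell_n$\;
Draw $\ell$ uniformly from $\{0,\dots,L-1\}$, let $N=\{i:\ell_i=\ell\}$, and toss a fair coin\;
\eIf{heads}{
Draw $Z$ from $\gamma^\ell$\;
Admit each $i\in N$ independently with probability $\min\{1,\ \gamma_i(Z)/(2\gamma^\ell(Z))\}$\;
}{
Choose one $i\in N$, each with probability $\delta_i$; with the remaining probability, allocate nothing and stop\;
Draw $Z$ from the density $(\gamma_i/2-\gamma^\ell)_+/\delta_i$, and admit only $i$\;
}
Run $\mathrm{PA}(w^\ell(Z))$ on the reports of all agents\;
\Return the resulting bundles of the admitted agents, and the empty bundle for everyone else\;
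\end{algorithm}

The mechanism is Algorithm~\ref{alg:main}. It is well defined because $\sum_i\delta_i\le1$. Each outcome is part of the allocation of a single market, so it is feasible by Lemma~\ref{lem:basic}(c). Agents who are not admitted still take part in that market, but their bundles are discarded.

\begin{lemma}\label{lem:truthful}
Algorithm~\ref{alg:main} is truthful. The expected utility of a truthful agent $i$ is
\begin{equation}\label{eq:payoff}
\frac1{4L}\;\E_{Z\sim\gamma_i}\,P_i\big(w^{\ell_i}(Z)\big).
\end{equation}
\end{lemma}
\begin{proof}
Agent $i$ can be admitted only at level $\ell_i$. At any profile of reports, the event that she is admitted and the scores are $Z$ has density
\[
\frac1L\cdot\frac12\Big(\min\big\{\gamma^{\ell_i}(Z),\,\gamma_i(Z)/2\big\}+\big(\gamma_i(Z)/2-\gamma^{\ell_i}(Z)\big)_+\Big)=\frac{\gamma_i(Z)}{4L}.
\]
This does not depend on her report. Her expected utility is thus a fixed nonnegative combination of her expected utilities in the procedures $\mathrm{PA}(w^{\ell_i}(Z))$. By Lemma~\ref{lem:pa}, the truth maximizes each of them.
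\end{proof}

It remains to find the prices. Let $p(w)$ be the price vector of the market with budgets $w$, and put
\[
\bar p=\sum_\ell\E\,p\big(W^\ell(b)\big).
\]
This is finite by Lemma~\ref{lem:prices}, and it is a price vector because price vectors form a closed convex cone.

\begin{lemma}\label{lem:utility}
For every agent $i$, the quantity~\eqref{eq:payoff} is at least $\dfrac{\tau}{4000\,e\,L}\,U_i(\bar p,\,\bar p\cdot\omega_i)$.
\end{lemma}
\begin{proof}
Write $\ell=\ell_i$. By~\eqref{eq:close}, $b_i\le2.04\cdot2^\ell$, so $b_i^2\le5\cdot4^\ell$. Lemma~\ref{lem:basic}(b) and the identity $b=F(b)$ give
\[
\bar p\cdot\omega_i\le2L+\frac{2(b_i^2-1)}\tau\le\frac{2b_i^2}\tau\le\frac{10\cdot4^\ell}\tau .
\]
Take any $y\ge0$ with $\bar p\cdot y\le\bar p\cdot\omega_i$, and let $y'=(\tau/100)\,y$. All prices are nonnegative, so
\[
\E_{Z\sim\gamma^\ell}\;p\big(w^\ell(Z)\big)\cdot y'\le\bar p\cdot y'\le4^\ell/10 .
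\]
By Markov's inequality, $y'$ costs more than $4^\ell$ with probability at most $0.1$ under $\gamma^\ell$. By Lemma~\ref{lem:gauss}, this probability is at most $0.28$ under $\gamma_i$.

Under $\gamma_i$, the score $Z_i$ has mean at least $1$, so $w_i^\ell(Z)=4^\ell$ with probability at least $1/2$. Hence, with probability at least $0.22>1/5$, agent $i$ has budget $4^\ell$ and can afford $y'$. In that event Lemma~\ref{lem:pa} gives
\[
P_i\big(w^\ell(Z)\big)\ge\frac{u_i(y')}{2e}\ge\frac{\tau\,u_i(y)}{200\,e}.
\]
Multiplying by $\frac1{4L}\cdot\frac15$ and taking the supremum over $y$ proves the lemma.
\end{proof}

Lemmas~\ref{lem:truthful} and~\ref{lem:utility} together give the main result.

\begin{theorem}\label{thm:main}
In every economy of Section~\ref{sec:model}, Algorithm~\ref{alg:main} is truthful. On truthful reports it returns an $\alpha$-equilibrium with $\alpha=4000\,e\,L/\tau=O(\log^4n)$.
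\end{theorem}

Applying Proposition~\ref{prop:core} to Example~1 gives the following.

\begin{corollary}\label{cor:org}
Consider an org chart of any depth with $n$ teams, with any conversions and private utilities allowed in Section~\ref{sec:model}. There is a truthful mechanism under which no unit can improve all its teams by more than a factor of $O(\log^4n)$, using its own supply and its share of the supply above it. The same holds for every set of teams from different units, using the shares that they own.
\end{corollary}

\subsection{Number of Convex Programs}

Algorithm~\ref{alg:main} uses exact expectations and exact fixed points. Both can be approximated with no loss of truthfulness. We assume exact real arithmetic, including one-dimensional Gaussian integrals and sampling, and a solver that returns an optimum of~\eqref{eq:market}.

\begin{theorem}\label{thm:compute}
There is a truthful mechanism that returns an $O(\log^4n)$-equilibrium and calls the solver $\mathrm{poly}(n)$ times.
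\end{theorem}

The idea is to replace the Gaussian in~\eqref{eq:update} by a sample drawn before the reports are read, and to stop each iteration after $O(\log n)$ steps. The proof is in Appendix~\ref{app:exact}.

\begin{remark}[Variants]
If the utilities are known to be linear, returning the mean of the lottery gives a \emph{deterministic} truthful mechanism with the same guarantee. For general utilities, one can run Algorithm~\ref{alg:main} with probability $\lambda$ and otherwise leave all endowments in place. This is truthful, returns an $O(\log^4n/\lambda)$-equilibrium, and gives every agent at least $(1-\lambda)\,u_i(\omega_i)$.
\end{remark}

\appendix

\section{Omitted Proof of Section~\ref{sec:fixed}}\label{app:fixed}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
There is a constant $K$ such that $\|q\|\le K\|s\|$ whenever $q\ge0$ and $q-s\in Y$. Otherwise, normalizing $\|q\|=1$ and passing to a limit would give a nonzero element of $Y\cap\R^m_+$.

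For $v\in\R^m$, let $V(v)$ be the supremum of $G(x,z)$ over $x,z\ge0$ with $\sum_i x_i-\sum_j z_j\omega_j-v\in Y$. On this set, $\|x\|$ grows at most linearly in $\|z\|$. Concave utilities grow at most linearly, so the cost dominates the logarithms. As $G$ is upper semicontinuous, its superlevel sets on this set are compact. For small $v$, we can take $z=\mathbf1$ and divide $x^\circ+v$ equally. Thus $V$ is finite near $0$, and $V(0)$ is attained at some $(x,z)$.

The function $V$ is concave, so it has a supergradient $p$ at $0$. For all $x',z'\ge0$ and $y'\in Y$, the supergradient inequality at $v=\sum_i x_i'-\sum_j z_j'\omega_j-y'$ gives
\[
G(x',z')-p\cdot\sum_i x_i'+\sum_j z_j'\,p\cdot\omega_j+p\cdot y'\le V(0).
\]
Equality holds at $(x,z,y)$ with $y=\sum_i x_i-\sum_j z_j\omega_j$. The left side is separable, which gives (ii) and (iii). It also shows that $y$ maximizes $p\cdot y'$ over the cone $Y$. So $p$ is a price vector and $p\cdot y=0$, which is (i).

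Conversely, if $(x,z)$ satisfies the constraints and a price vector $p$ satisfies (i)--(iii), then $(x,z)$ is optimal by weak duality. The proof of Lemma~\ref{lem:basic} applies to every such triple. It gives $z\le\mathbf1$, so $x$ is bounded. It also gives $p\cdot x^\circ\le\sum_j p\cdot\omega_j\le2n+2^{k+1}$, so $p$ is bounded. These bounds are uniform in $w$.

Finally, for $w_i>0$, condition (ii) says that $u_i(x_i)e^{-p\cdot x_i/w_i}\ge u_i(y)e^{-p\cdot y/w_i}$ for all $y\ge0$. So, over the budget vectors with a given support, the set of such triples has a closed graph. A bounded correspondence into Euclidean space with nonempty values and a closed graph has a Borel selection, by the Kuratowski--Ryll-Nardzewski theorem. There are finitely many supports.
\end{proof}

\section{Omitted Proof of Section~\ref{sec:exact}}\label{app:exact}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
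Let $\eta=10^{-4}/L$. Before reading the reports, draw $s$ independent standard Gaussian vectors, and let $\nu$ be their empirical distribution. If $\nu$ violates~\eqref{eq:tail}, allocate nothing. Otherwise, define $F_\nu$ and $F_\nu^{(i)}$ as in~\eqref{eq:update} with $\zeta\sim\nu$. Lemma~\ref{lem:fixed} applies to these maps, and we call their fixed points $b_\nu$ and $b_\nu^{(i)}$.

Apply each map $\lceil\log_2(\sqrt{2n}/\eta)\rceil$ times, starting from $\mathbf1$. This gives vectors $a,a^{(i)}\in\mathcal B$ within distance $\eta$ of $b_\nu,b_\nu^{(i)}$. Run Algorithm~\ref{alg:main} with $a$ and $a^{(i)}$ in place of $b$ and $b^{(i)}$, using fresh Gaussian noise for the scores.

\itparagraph{Truthfulness.}
Now $\ell_i=\lfloor\log_2a_i^{(i)}\rfloor$. By Lemma~\ref{lem:fixed},
\[
\|a-a^{(i)}\|\le\frac{0.0365}{L}\big(2^{\ell_i+1}+\eta\big)+2\eta\le\frac{0.0733}{L}\,2^{\ell_i}.
\]
So~\eqref{eq:close} holds for $a$ and $a^{(i)}$, and the algorithm is well defined. For each $\nu$, the vector $a^{(i)}$ does not depend on the report of agent $i$. Hence Lemma~\ref{lem:truthful} holds for each $\nu$.

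\itparagraph{Approximation.}
Keep $b$ and $\bar p$ as in Section~\ref{sec:exact}. The true probability in~\eqref{eq:tail} is at most $4^{-L}$. By Chebyshev's inequality and a union bound, $\nu$ violates~\eqref{eq:tail} with probability at most $n4^L/s$. Each $\sum_\ell R_j(W^\ell(b))$ lies in $[0,L2^k]$, so
\[
\E\,\|F_\nu(b)-F(b)\|^2\le n(L2^k)^2/s .
\]
Since $2^k\le(4n)^3$, some $s=\mathrm{poly}(n)$ ensures that, with probability at least $1/2$, both~\eqref{eq:tail} and $\|F_\nu(b)-F(b)\|\le\eta/2$ hold.

In that event, contraction gives $\|b_\nu-b\|\le\eta$. Hence $\|a-b\|\le2\eta$ and $\|b-a^{(i)}\|\le0.074\cdot2^{\ell_i}/L$. This is~\eqref{eq:close} with $a^{(i)}$ in place of $b^{(i)}$. Apart from the definitions of $\ell_i$ and $\gamma_i$, it is the only fact about $b^{(i)}$ used in Lemmas~\ref{lem:gauss} and~\ref{lem:utility}. So the bound of Lemma~\ref{lem:utility} holds in this event, for the same deterministic prices $\bar p$. Averaging over $\nu$ at most doubles $\alpha$.

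\itparagraph{Cost.}
Each of the $n+1$ maps is evaluated $O(\log n)$ times, with $Ls$ solver calls per evaluation. The final Partial Allocation takes $n+1$ more calls. The ratio $\gamma_i/\gamma^{\ell_i}$ depends only on the component of $Z$ along $a-a^{(i)}$. Computing $\delta_i$ and sampling from the remainder are therefore one-dimensional Gaussian operations.
\end{proof}

\end{document}
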